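# Polynomial-Size Neural Momentum Eigenstates for Provably Solving Quasiparticles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a continuum neural quantum state with exact total momentum can reach quasiparticle energies at polynomial size. We start from EVE, the bosonic architecture of Dai and Soljačić, and add a readout for fermions. First, we show that EVE is efficiently universal. If any circuit with $S$ gates approximates an $N$-particle momentum eigenstate of either statistics in mean square, an EVE network of size $\mathrm{poly}(N,S)$ matches its energy. Second, for bosons, we show that quasiparticles are at most polynomially harder to represent than the ground state. Given an accurate ground-state wavefunction and a seed with nonzero weight on the excitation, a polynomially larger EVE network reaches the excitation's energy to any fixed absolute accuracy. This holds for $1/r$ interactions in any phase, without a gap above the ground state. The key step is that the Metropolis chain of any accurate ground-state wavefunction reproduces the resolvent of the true Hamiltonian. Our results are analytical, and they concern representation rather than training.

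## I. Introduction

Much of what we know about a quantum liquid or solid comes from the dispersion of its excitations. Feynman and Cohen showed that the roton is well described by a simple function multiplying the ground state [1]. Improving such a function systematically is hard, because the excitation energy is a difference of order one between two energies of order $N$.

Neural quantum states (NQS) [2] offer a route. Dai and Soljačić introduced EVE, a network for continuum bosons with exact total momentum, and computed roton and phonon dispersions for 25 particles [3]. They argue that building in the momentum makes quasiparticles no harder than the ground state. Their universality argument, however, allows arbitrary orbitals and says nothing about the size of the network. Later methods attach excitation heads to trained ground states [4,5] or project approximately onto a momentum sector [6], and they are validated numerically. Completeness theorems for continuum NQS [7,8] do not bound the total network size. The closest rigorous result on quasiparticles requires a gapped lattice system and its exact ground state [9].

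Here, we bound the size that EVE needs, for every $N$. Theorem 1 shows that EVE, with a new determinant readout in the case of fermions, simulates any other way of computing a momentum eigenstate at polynomial overhead. Theorem 2 shows that, for bosons, a compact ground state yields compact quasiparticles.

Theorem 2 applies to the 2D boson gas of Ref. [3] at every $r_s$. The ground state may be approximate, and the tolerance on its total energy does not shrink with $N$ at fixed excitation energy and spectral weight. For an isolated branch, the size is also polynomial in the inverse accuracy.

## II. Neural Momentum Eigenstate

We consider $N\ge2$ spinless particles in a periodic box $\mathbb T$ of dimension $d\ge2$, with fixed shape and density. Write $\mathbf R=(\mathbf r_1,\dots,\mathbf r_N)$ and $D=dN$. The Hamiltonian is

$$
H=-\tfrac12\nabla^2+V,\qquad V=\sum_{i<j}v(\mathbf r_i-\mathbf r_j),\qquad 0\le v(\mathbf r)\le C\left(1+\frac1{|\mathbf r|}\right),\tag{1}
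$$

where $v$ is even and $|\mathbf r|$ is the minimum-image distance. The Ewald-summed Hamiltonian of Ref. [3] has this form after we multiply it by $r_s$ and add a constant.

Constants $C,c>0$ and polynomials depend only on $d$, the shape, the density, and the bound in Eq. (1). We write $\|\cdot\|$ for the $L^2$ norm and $E[\psi]$ for the variational energy. A function has momentum $\mathbf k$ if translating all particles by $\mathbf a$ multiplies it by $e^{i\mathbf k\cdot\mathbf a}$.

We use $G_t$ both for the Gaussian density on $\mathbb R^D$ with covariance $tI$ and for convolution with it. Completing the square gives, for $t'>t$,

$$
G_t(z-u)\le (t'/t)^{D/2}\,e^{|u|^2/2(t'-t)}\,G_{t'}(z).\tag{2}
$$

### A. Architecture

We keep the backbone of Ref. [3]. Vertex features $\mathbf h_i$ start at zero. Edge features $\mathbf h_{ij}$ start as a linear image of $\cos\phi_\mu$ and $\sin\phi_\mu$, where $\phi_\mu$ are the torus angles of $\mathbf r_j-\mathbf r_i$. We give the additional radial input zero weight. Each block applies

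$$
\begin{aligned}
&\mathbf h_i\leftarrow\mathbf h_i+\mathrm{Attn}_j(\mathrm{Norm}\,\mathbf h_{ij}),\\
&(\mathbf y_i,\mathbf y_i^{\rm row},\mathbf y_i^{\rm col})=\mathrm{MLP}_1(\mathrm{Norm}\,\mathbf h_i),\qquad \mathbf h_i\leftarrow\mathbf h_i+\mathbf y_i,\\
&\mathbf h_{ij}\leftarrow\mathbf h_{ij}+\mathrm{MLP}_2\big(\mathrm{Norm}(\mathbf h_{ij}+\mathbf y_i^{\rm row}+\mathbf y_j^{\rm col})\big).
\end{aligned}\tag{3}
$$

Here $\mathrm{Norm}\,\mathbf h=\mathbf h/\sqrt{\epsilon_0+|\mathbf h|^2}$ with fixed $\epsilon_0>0$, and $\mathrm{MLP}(\mathbf h)=W_2\,\mathrm{GELU}(W_1\mathbf h)$. The pooling $\mathrm{Attn}_j$ is a softmax-weighted average over $j\ne i$ of a linear image of the edges.

Let $f_i$ and $f_i^s$ be complex affine functions of the final normalized $\mathbf h_i$, with constant term one. The readouts for bosons and fermions are

$$
\Psi_{\rm B}=\sum_i e^{i\mathbf k\cdot\mathbf r_i}f_i,\qquad
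\Psi_{\rm F}=\sum_i(-1)^{i-1}e^{i\mathbf k\cdot\mathbf r_i}\sum_s f_i^s\,\det\big[\mathbf b^s_a\cdot\mathrm{Norm}\,\mathbf h_{ij}\big]_{j\ne i,\;1\le a\le N-1}.\tag{4}
$$

The first is the readout of Ref. [3] with constant $g$-orbitals and with the Jastrow factor, including its fixed cusp part, left out. In the second, the $i$th term is antisymmetric in the other $N-1$ particles, so the alternating sum is fully antisymmetric.

Both wavefunctions are smooth, and both have momentum $\mathbf k$ for all weights. The *size* of a network is the largest of its depth, its width, and its number of values of $s$.

### B. Circuits

To compare EVE with arbitrary methods, we need a neutral measure of cost. A function $\psi$ has a *size-$S$ circuit at accuracy $\beta$* if the following holds. A Boolean circuit with $S$ gates, counting inputs and outputs, reads leading binary digits of the fractional coordinates of $\mathbf R$ and returns a fixed-point complex number $Y(\mathbf R)$ with $\|Y-\psi\|\le\beta$.

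A finite-precision forward pass of any NQS is such a circuit. The circuit need not be symmetric, translation invariant, or continuous. It may also use random bits if the bound holds in mean square, since some fixed choice of the bits then does as well.

## III. Results

### A. Efficient Universality

**Theorem 1.** *Let $\psi$ be a normalized bosonic or fermionic state with momentum $\mathbf k$ and $\|\psi\|_{H^1}\le K$, and let $0<\varepsilon\le1$. There is a $\beta=1/\mathrm{poly}(N,K,1/\varepsilon)$ with the following property. If $\psi$ has a size-$S$ circuit at accuracy $\beta$, then some EVE wavefunction $\Psi$ of size $\mathrm{poly}(N,K,S,1/\varepsilon)$, with the same statistics and momentum, satisfies*

$$
\|\Psi-\psi\|\le\varepsilon,\qquad E[\Psi]\le E[\psi]+\varepsilon .
$$

Since $V\ge0$, one may take $K^2=1+2E[\psi]$. Exact symmetry and the restriction to pairwise features therefore cost at most a polynomial factor. The theorem also converts mean-square accuracy, which does not control the kinetic energy, into accuracy of the energy. Appendix A gives the proof.

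### B. Quasiparticles from the Ground State

We now specialize to bosons, with ground-state energy $E_0$ and lowest momentum-$\mathbf k$ energy $E(\mathbf k)$. We take two inputs:

- A normalized, positive, symmetric, translation-invariant wavefunction $\Psi_g$ with energy $E_0+\delta$.
- A symmetric *seed* $F$ with momentum $\mathbf k$ and $|F|\le1$.

Let $\sigma$ be the spectral measure of $H-E_0$ in the unnormalized state $F\Psi_g$. Its total mass is at most one. We measure the accuracy of a circuit for $F$ by $\|(Y-F)\Psi_g\|$.

**Theorem 2.** *Let $0<\varepsilon\le1$ and suppose $\sigma([0,\Omega])\ge Z>0$. Choose $\Delta\ge\varepsilon/4$ such that $\sigma$ has no weight in the open interval $(\Omega+\varepsilon/4,\,\Omega+\Delta)$. The choice $\Delta=\varepsilon/4$ is always allowed. Put*

$$
\lambda=\Omega+\Delta,\qquad W=\left(\frac{16\lambda}{Z\varepsilon}\right)^{4\sqrt{\lambda/\Delta}}.\tag{5}
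$$

*There is a $\beta'=1/\mathrm{poly}(N,W,1/\varepsilon)$ with the following property. If $\delta\le c\,\varepsilon/W^4$, and $\Psi_g$ and $F$ have size-$S$ circuits at accuracy $\beta'$, then some bosonic EVE wavefunction $\Psi$ with momentum $\mathbf k$ and size $\mathrm{poly}(N,S,W,1/\varepsilon)$ satisfies*

$$
E(\mathbf k)\le E[\Psi]\le E_0+\Omega+\varepsilon.\tag{6}
$$

If the seed has weight $Z$ on the lowest state of the sector, we take $\Omega=E(\mathbf k)-E_0$. Then $E[\Psi]$ is within $\varepsilon$ of $E(\mathbf k)$, and $E[\Psi]-E[\Psi_g]$ is within $\varepsilon$ of the exact dispersion.

The quantity $W$ has no explicit dependence on $N$. For a branch isolated within its sector at fixed $\Omega/\Delta$, it is polynomial in $\lambda/(Z\varepsilon)$. At the edge of a continuum, it is still a constant for fixed $\Omega$, $Z$ and $\varepsilon$.

Feynman's state provides a seed. Let $\rho$ be $\sum_ie^{i\mathbf k\cdot\mathbf r_i}$, scaled so that $\|\rho\Psi_g\|=1$. Suppose $\rho\Psi_g$ has weight $z$ in $[0,\Omega]$. For the exact ground state, $z$ is the fraction of the dynamic structure factor at frequencies up to $\Omega$.

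Let $q_4=\|\rho^2\Psi_g\|^2$, which equals 2 for complex Gaussian density fluctuations. Take $F=\mathrm{clip}(\rho/T)$ with $T=\frac12\sqrt{q_4/z}$, where clip projects onto the unit disk. Since $|\rho-TF|\le|\rho|^2/4T$, we have $\|(\rho-TF)\Psi_g\|\le\sqrt z/2$. Hence Theorem 2 applies with $Z=z^2/q_4$.

The next two subsections prove Theorem 2.

### C. The Metropolis Chain as a Hamiltonian

We use standard facts about Kato-class potentials such as $V$ [10]. The Feynman–Kac formula holds. The ground state $\Psi_0$ is unique, continuous, and strictly positive, so it is symmetric and translation invariant. Every $\chi\in H^1$ can be written as $\varphi\Psi_0$ with $\varphi\in H^1$, and

$$
\mathcal H(\chi):=\langle\chi|H-E_0|\chi\rangle=\tfrac12\int\Psi_0^2\,|\nabla\varphi|^2.\tag{7}
$$

A constant trial state gives $0\le E_0\le CN^2$.

**Lemma 1.** *For $0<\eta\le1$ and all $\mathbf R,u$,*

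$$
\Psi_0(\mathbf R+u)^2\le\varrho(u)\,\Psi_0(\mathbf R)^2,\qquad \varrho(u)=e^{\eta+\Lambda|u|^2},\qquad \Lambda=CN^5/\eta^3 .
$$

*Proof.* For $s\le1$ and a Brownian motion $B$,

$$
\Psi_0(\mathbf R)=e^{sE_0}\,\mathbb E\left[e^{-\int_0^sV(\mathbf R+B_r)\,dr}\,\Psi_0(\mathbf R+B_s)\right].
$$

Since $V\ge0$, this gives $\Psi_0\le e^{CN^2s}G_s\Psi_0$.

Given $B_s$, each pair separation at time $r$ is Gaussian with variance $2r(s-r)/s$ per coordinate. The conditional mean of $v$ is then at most $C\sqrt{s/(r(s-r))}$, whose integral over $r$ is $C\pi\sqrt s$. Jensen's inequality gives $\Psi_0\ge e^{-CN^2\sqrt s}G_s\Psi_0$.

Apply the upper bound at time $s$, then Eq. (2), then the lower bound at time $s(1+\eta/2D)$. The result is

$$
\ln\frac{\Psi_0(\mathbf R+u)}{\Psi_0(\mathbf R)}\le CN^2\sqrt s+\frac\eta4+\frac{D|u|^2}{\eta s}.
$$

Taking $s=c\eta^2/N^4$ proves the claim. ∎

Let $Q$ be the transition operator of the Metropolis chain for $\Psi_g^2$ with proposals $u\sim G_\tau$, where $4\Lambda\tau<1$. In this subsection, a prime on a function means evaluation at $\mathbf R+u$. The chain is reversible, and the quadratic form of $(1-Q)/\tau$ on $L^2(\Psi_g^2)$ is

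$$
\mathcal M(U)=\frac1{2\tau}\,\mathbb E_u\int\min(\Psi_g,\Psi_g')^2\,|U'-U|^2 .
$$

Define $\zeta=\Psi_g/\Psi_0$ and

$$
\kappa=\frac{\mathbb E_u[\varrho^2|u|^2]}{D\tau}=e^{2\eta}(1-4\Lambda\tau)^{-D/2-1}.\tag{8}
$$

The next lemma moves trial functions between the chain and the Hamiltonian. It uses nothing about $\Psi_g$ beyond positivity and its energy.

**Lemma 2.** *(i) Let $|U|\le A$ and $\mu=\sqrt{\mathcal M(U)}+A\sqrt{\kappa\delta}$. Then $\psi_U=\Psi_0\,G_\tau(\zeta U)$ satisfies*

$$
\mathcal H(\psi_U)\le\kappa\mu^2,\qquad\|\psi_U-\Psi_gU\|^2\le2\kappa\tau\mu^2 .
$$

*(ii) For $\chi\in H^1$, the function $U_\chi=\mathrm{clip}(\chi/\Psi_g)$ satisfies*

$$
\sqrt{\mathcal M(U_\chi)}\le\sqrt\kappa\left(\sqrt{\mathcal H(\chi)}+2\sqrt\delta\right).
$$

*Proof.* Define two seminorms by

$$
[\varphi]_\pm^2=\frac1{2\tau}\,\mathbb E_u\int\varrho^{\pm1}\,\Psi_0^2\,|\varphi'-\varphi|^2 .
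$$

We have $|\varphi'-\varphi|^2\le\int_0^1|u\cdot\nabla\varphi(\mathbf R+su)|^2ds$, and Lemma 1 gives $\Psi_0(\mathbf R)^2\le\varrho(u)\Psi_0(\mathbf R+su)^2$. Shifting $\mathbf R$ and averaging over the direction of $u$ yields

$$
[\varphi]_+^2\le\kappa\,\mathcal H(\varphi\Psi_0).\tag{9}
$$

In particular, $[\zeta]_-\le[\zeta]_+\le\sqrt{\kappa\delta}$.

Next, $\nabla G_\tau\varphi=\mathbb E_u[u(\varphi'-\varphi)]/\tau$ and $G_\tau\varphi-\varphi=\mathbb E_u[\varphi'-\varphi]$. For any unit vector $e$, we have $\mathbb E_u[\varrho\,|e\cdot u|^2]\le\kappa\tau$, and also $\mathbb E_u\varrho\le\kappa$. Cauchy–Schwarz with weights $\varrho^{\pm1}$ gives

$$
\mathcal H(\Psi_0G_\tau\varphi)\le\kappa[\varphi]_-^2,\qquad\|\Psi_0(G_\tau\varphi-\varphi)\|^2\le2\kappa\tau[\varphi]_-^2.\tag{10}
$$

By Lemma 1, $\min(\Psi_g,\Psi_g')^2$ lies between $\varrho^{-1}$ and $\varrho$ times $\Psi_0^2\min(\zeta,\zeta')^2$. For $|U|\le A$, the numbers $|\zeta'U'-\zeta U|$ and $\min(\zeta,\zeta')|U'-U|$ differ by at most $A|\zeta'-\zeta|$. The triangle inequality then gives

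$$
[\zeta U]_-\le\sqrt{\mathcal M(U)}+A\sqrt{\kappa\delta},\qquad\sqrt{\mathcal M(U)}\le[\zeta U]_++A\sqrt{\kappa\delta}.\tag{11}
$$

Part (i) follows from Eq. (10) and the first inequality.

For (ii), $\zeta U_\chi$ is the projection of $\varphi=\chi/\Psi_0$ onto the disk of radius $\zeta$. This projection is 1-Lipschitz in the point and in the radius, so $[\zeta U_\chi]_+\le[\varphi]_++[\zeta]_+$. Equation (9) and the second inequality in Eq. (11) finish the proof. ∎

Now define the two resolvents

$$
B_H=\frac{\lambda}{\lambda+H-E_0},\qquad B_Q=\frac{\lambda}{\lambda+(1-Q)/\tau}=\sum_{n\ge0}(1-a)a^nQ^n,\qquad a=\frac1{1+\lambda\tau}.
$$

The operator $B_Q$ runs the chain for a geometric number of steps with mean $1/\lambda\tau$. It therefore preserves the bound $|U|\le1$.

**Lemma 3.** *Suppose $\nu\le1$, $\kappa\le1+\nu$, $\delta\le\lambda\nu^2$, and $\lambda\tau\le\nu^2$. Then, for $|U|\le1$ and $j\ge1$,*

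$$
\|\Psi_gB_Q^jU-B_H^j(\Psi_gU)\|\le Cj\sqrt\nu .
$$

*Proof.* The functions $\chi_*=B_H(\Psi_gU)$ and $U_*=B_QU$ minimize, respectively,

$$
I_H(\chi)=\|\chi-\Psi_gU\|^2+\mathcal H(\chi)/\lambda,\qquad I_Q(\tilde U)=\|\Psi_g(\tilde U-U)\|^2+\mathcal M(\tilde U)/\lambda .
$$

Both minima are at most one, as the zero function shows.

Clipping cannot increase the distance to $U$, so Lemma 2(ii) gives $I_Q(U_*)\le I_Q(U_{\chi_*})\le I_H(\chi_*)+C\nu$. Lemma 2(i) gives $\|\psi_{U_*}-\Psi_gU_*\|\le C\nu$ and $I_H(\psi_{U_*})\le I_Q(U_*)+C\nu$. Since $I_H$ is quadratic,

$$
\|\psi_{U_*}-\chi_*\|^2\le I_H(\psi_{U_*})-I_H(\chi_*)\le C\nu .
$$

This proves the case $j=1$. The general case follows by telescoping, because $\|B_H\|\le1$ and $B_Q$ preserves the bound on $U$. ∎

### D. Filtering the Seed

We apply a Chebyshev filter. Let

$$
p(x)=T_m(4x-1)=\sum_{j=0}^mc_jx^j,\qquad m=\left\lceil\frac12\sqrt{\frac\lambda\Delta}\,\ln\frac{16\lambda}{Z\varepsilon}\right\rceil .
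$$

All roots of $p$ are positive, so $A:=\sum_j|c_j|=T_m(5)\le10^m$. The definition of $m$ then gives

$$
(m+1)A^2\,\lambda/\varepsilon\le200^m\lambda/\varepsilon\le13\,W.\tag{12}
$$

Define the exact filtered states and their counterparts for the chain:

$$
\chi_1=p(B_H)\Psi_gF,\quad\chi_2=B_H\chi_1,\qquad F_1=p(B_Q)F,\quad F_2=B_QF_1 .
$$

*The exact filter.* At excitation energy $\omega$, the operator $B_H$ acts as $x=\lambda/(\lambda+\omega)$. For $\omega\le\Omega$, we have $x\ge\frac12$ and $4x-1\ge1+\Delta/\lambda$. Since $T_m(1+y)\ge\frac12e^{m\sqrt y}$ for $0\le y\le1$,

$$
\|\chi_2\|^2\ge\frac Z{16}\,e^{2m\sqrt{\Delta/\lambda}}\ge\frac\lambda\varepsilon\ge\frac14 .
$$

For $\omega\ge\lambda$, we have $|p(x)|\le1$ and $\omega x^2\le\lambda/4$. These energies contribute at most $\lambda/4\le(\varepsilon/4)\|\chi_2\|^2$ to $\mathcal H(\chi_2)$. All remaining weight has $\omega\le\Omega+\varepsilon/4$, so

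$$
\mathcal H(\chi_2)\le(\Omega+\varepsilon/2)\,\|\chi_2\|^2.\tag{13}
$$

*The filter built from the chain.* Set $\nu=c_1/W^2$ for a small constant $c_1$, and set $\eta=\nu/8$. The hypothesis on $\delta$ gives $\delta\le\lambda\nu^2$. By Eq. (8), the other conditions of Lemma 3 hold whenever $\tau\le\min(c\nu/\Lambda D,\ \nu^2/\lambda)$.

Lemma 3 gives $\|\Psi_gF_l-\chi_l\|\le C(m+1)A\sqrt\nu$ for $l=1,2$, and all four vectors have norm at most $A$. The definitions of the resolvents imply

$$
\mathcal H(\chi_2)=\lambda\langle\chi_2,\chi_1-\chi_2\rangle,\qquad\mathcal M(F_2)=\lambda\langle\Psi_gF_2,\Psi_g(F_1-F_2)\rangle\le\lambda A^2 .
$$

With $\xi=(m+1)A^2\sqrt\nu$, it follows that $|\mathcal M(F_2)-\mathcal H(\chi_2)|\le C\lambda\xi$.

Let $\psi=\psi_{F_2}$. This state is symmetric and has momentum $\mathbf k$, because $Q$ and $G_\tau$ commute with permutations and translations. Since $|F_2|\le A$, Lemma 2(i) gives

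$$
\mathcal H(\psi)\le\mathcal H(\chi_2)+C\lambda\xi,\qquad\big|\|\psi\|^2-\|\chi_2\|^2\big|\le C\xi,\qquad\|\psi-\Psi_gF_2\|\le CA\sqrt{\lambda\tau}.\tag{14}
$$

By Eq. (12), $\lambda\xi\le13\sqrt{c_1}\,\varepsilon$. For small enough $c_1$, Eqs. (13) and (14) therefore give

$$
\|\psi\|^2\ge\tfrac18,\qquad E[\psi]\le E_0+\Omega+\tfrac34\varepsilon .
$$

*The network.* The normalized state $\psi/\|\psi\|$ obeys the hypothesis of Theorem 1 with $K^2=C(N^2+\lambda)$, and $\lambda\le W$. Apply that theorem with tolerance $\varepsilon/4$. The accuracy $\beta$ that it requires does not depend on $\tau$.

We may therefore choose $\tau=1/\mathrm{poly}(N,W,1/\varepsilon)$ so small that the last bound in Eq. (14) is at most $\beta/20$. Appendix B constructs a circuit of size $\mathrm{poly}(N,S,W,1/\varepsilon)$ for $\Psi_gF_2$ at accuracy $\beta/20$. After multiplication by a rounded value of $1/\|\psi\|$, it approximates $\psi/\|\psi\|$ at accuracy $\beta$.

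Theorem 1 now gives the upper bound in Eq. (6). The lower bound is the variational principle within the sector. ∎

The unknown $\Psi_0$ enters only through $\psi$, which is a device of the proof. The circuit evaluates only $\Psi_g$ and $F$.

## IV. Discussion

We have shown that exact momentum costs a continuum NQS at most a polynomial factor in size, for both bosons and fermions. For bosons, an accurate compact ground state also yields a compact wavefunction at the lower edge of any excitation spectrum that the seed can see. This makes the central claim of Ref. [3] a theorem about representation, valid at every particle number and in every phase.

Several limits remain. Theorem 2 is a reduction, so it does not show that the ground state has a small circuit, and it does not reach states on which the seed has negligible weight. Its tolerance $\delta$ refers to the total energy rather than the energy per particle. The polynomials have high degree, we do not bound the magnitudes of the weights, and we do not show that training finds them. We report no simulations.

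Two extensions seem natural. One is a fermionic version of Theorem 2, where the positivity used in Lemmas 1 and 2 is lost. The other is a version whose network size is independent of $N$, as Ref. [9] suggests for gapped systems.

## Appendix A: Construction Details

We prove Theorem 1 in five steps.

**1. Smoothing.** Integrating by parts with $\nabla\cdot(\mathbf r/|\mathbf r|)=(d-1)/|\mathbf r|$ and a cutoff gives $\langle\chi|V|\chi\rangle\le CN^2\|\chi\|\,\|\chi\|_{H^1}$ for every $\chi\in H^1$.

Suppose that $\|\Psi-\psi\|\le\gamma\le\frac12$ and $\|\nabla\Psi\|\le\|\nabla\psi\|+\gamma$. The potential energies then differ by at most

$$
\|V^{1/2}(\Psi-\psi)\|\,\|V^{1/2}(\Psi+\psi)\|\le CN^2K\sqrt\gamma .
$$

Including the kinetic energy and the normalization gives $E[\Psi]\le E[\psi]+CN^2K^2\sqrt\gamma$.

Choose $\gamma=c(\varepsilon/N^2K^2)^2$ and $t=(\gamma/2K)^2$, and let $\chi=G_t\psi$. In Fourier space, $\|\nabla\chi\|\le\|\nabla\psi\|$ and $\|\chi-\psi\|\le\gamma/2$. It thus suffices to achieve $\|\Psi-\chi\|_{H^1}\le\gamma/2$.

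Below, $P$ denotes a polynomial in $N$ and $1/t$ that may change from line to line. Note that $|\mathbf k|\le\sqrt NK\le P$.

For $X=(\mathbf x_1,\dots,\mathbf x_{N-1})$, put $\Phi(X)=\chi(\mathbf 0,X)$, and let $X_i=(\mathbf r_j-\mathbf r_i)_{j\ne i}$. With the upper sign for bosons,

$$
\chi(\mathbf R)=\frac1N\sum_i(\pm1)^{i-1}e^{i\mathbf k\cdot\mathbf r_i}\,\Phi(X_i).\tag{A1}
$$

Replacing $\Phi$ by an approximation $\tilde\Phi$ changes the right side by at most $P\|\tilde\Phi-\Phi\|_{H^1}$ in the $H^1$ norm.

**2. Programs that EVE can run.** A *pair program* has four stages:

1. Compute on each edge, starting from $\cos\phi_\mu$ and $\sin\phi_\mu$.
2. Sum some of the results over $j\ne i$.
3. Compute on each vertex.
4. Compute on each edge $ij$, using the values at vertex $i$ as well.

The allowed operations are constants, real linear combinations, products, and $z\mapsto z_+^2$, where $z_+=\max(z,0)$.

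**Lemma 4.** *The outputs of a pair program with $n_0$ operations are $C^1(\mathbb T^N)$ limits of linear readouts of EVE networks with width and depth $O(n_0)$.*

*Proof.* Give each intermediate value its own channel. Compute one value at a time, and set the unused sublayers to zero. Pooling with zero logits is a mean, which gives stage 2. The message $\mathbf y_i^{\rm row}$ supplies the vertex values in stage 4.

Scale all features by $\epsilon$. Multiply each matrix that follows a Norm by $\sqrt{\epsilon_0}/\epsilon$, and multiply each output matrix of a sublayer by $\epsilon$. As $\epsilon\to0$, the network converges in $C^1$ to the same network without normalization.

Writing $\mathsf g=\mathrm{GELU}$, we have

$$
z=\mathsf g(z)-\mathsf g(-z),\qquad z^2=\lim_{b\to0}\frac{\mathsf g(bz)+\mathsf g(-bz)}{b^2\sqrt{2/\pi}},\qquad z_+^2=\lim_{b\to\infty}\left(\frac{\mathsf g(bz)}b\right)^2 .
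$$

Both limits hold in $C^1$ on bounded sets, and such convergence survives composition. Products follow from squares by polarization. Constants follow from $\cos^2\phi_\mu+\sin^2\phi_\mu=1$. ∎

Pair programs contain the $C^1$ step function

$$
\theta(z)=2z_+^2-4(z-\tfrac12)_+^2+2(z-1)_+^2,
$$

which rises from $0$ for $z\le0$ to $1$ for $z\ge1$. They can therefore threshold integers exactly. They also run Boolean circuits exactly on inputs in $\{0,1\}$, since $\mathrm{NAND}(a,b)=1-ab$.

For $0<a_1<a_2\le\pi/2$, they also contain the bump

$$
\theta\left(\frac{\cos(\phi-\vartheta)-\cos a_2}{\cos a_1-\cos a_2}\right).
$$

This equals one within the inner radius $a_1$ of the angle $\vartheta$ and vanishes beyond the outer radius $a_2$. Its slope is at most $C/(a_2-a_1)$.

**3. Shifted grids.** Let $J\ge2$ and $n$ be powers of two, with $D<n\le2D$. In each lattice direction, mark $nJ$ equally spaced angles with spacing $\alpha=2\pi/nJ$. For $s=1,\dots,n$, grid $s$ has walls at the marks whose index is congruent to $s$ modulo $n$. It has $J^d$ cells, which we label by their centers $\mathbf c$.

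Let $b_s(\phi)$ be the sum of bumps with radii $\alpha/4$ and $\alpha/2$ around the walls of grid $s$. Define

$$
w_s=\theta\Big(1-\sum_{j,\mu}b_s\big(\phi_\mu(\mathbf x_j)\big)\Big),\qquad\pi_s=w_s\prod_{s'<s}(1-w_{s'}).
$$

Each of the fewer than $n$ angles has $b_s\ne0$ for at most one $s$. Hence some $w_s$ equals one, and $\sum_s\pi_s=1$. Moreover $|\nabla\pi_s|\le PJ$, and both $\pi_s$ and $\nabla\pi_s$ vanish wherever $w_s=0$.

Let $\iota_{\mathbf c}(\mathbf x)$ be the product over $\mu$ of bumps around $\phi_\mu(\mathbf c)$ with radii $n\alpha/2-\alpha/4$ and $n\alpha/2$. Where $w_s>0$, every angle is farther than $\alpha/4$ from the walls, so $\iota_{\mathbf c}(\mathbf x_j)$ is the exact indicator of the cell. The pooled sums $\sum_j\iota_{\mathbf c}(\mathbf x_j)$ are then the occupation numbers.

From these numbers, a circuit of size $\mathrm{poly}(N,J)$ computes the sorted list $y$ of the $N-1$ occupied centers, with multiplicity. This list is locally constant where $w_s>0$.

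**4. Values on the grid.** Draw independent $u_1,\dots,u_M\sim G_t$ and uniform permutations $\varpi_1,\dots,\varpi_M$ of the $N$ particles. Let $Y$ be the given circuit, and define

$$
Y_l=(\pm1)^{\varpi_l}\,Y\big(\varpi_l[(\mathbf 0,y)+u_l]\big),\qquad\hat\Phi=\frac1M\sum_lY_l,\qquad\hat{\mathbf g}=\frac1{Mt}\sum_lY_l\,u_l .
$$

Here $\hat\Phi$ estimates $\Phi(y)$, and the last $N-1$ blocks of $\hat{\mathbf g}$ estimate $\nabla\Phi(y)$. Once the samples are fixed, both are computed exactly by a pair program. Indeed, the fractional coordinates of $y$ are dyadic, so adding a constant and reading leading digits is a Boolean operation.

Let $\hat{\mathbf g}_{\mathbf c}$ be the block belonging to the first entry of $y$ equal to $\mathbf c$, or zero if there is none. With lattice vectors $\mathbf a_\mu$, set

$$
\mathcal T_s(X)=\hat\Phi+\sum_{\mathbf c}\hat{\mathbf g}_{\mathbf c}\cdot\sum_j\iota_{\mathbf c}(\mathbf x_j)\sum_\mu\frac{\mathbf a_\mu}{2\pi}\sin\big(\phi_\mu(\mathbf x_j)-\phi_\mu(\mathbf c)\big).
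$$

Our approximation is

$$
\tilde\Phi=\sum_s\pi_s\mathcal T_s\,d_s,\qquad
d_s=\begin{cases}1&\text{for bosons},\\[2pt] \det\Big[\sum_{\mathbf c}\iota_{\mathbf c}(\mathbf x_j)\,\mathbf 1(y_a=\mathbf c)\Big]_{j,a}&\text{for fermions}.\end{cases}
$$

For fermions with $w_s>0$, the determinant is the sign of the sorting permutation if the occupied cells are distinct. Otherwise two rows coincide and it vanishes.

The factors $\pi_s\mathcal T_s$ and the matrix entries are outputs of a pair program with $\mathrm{poly}(N,J,M,S)$ operations. By Lemma 4, Eq. (A1) with $\tilde\Phi$ in place of $\Phi$ is a $C^1$ limit of wavefunctions of the form (4) with that size.

**5. Error.** Let $\Gamma=G_{t(1+2/D)}$. Absorb the polynomial prefactor below into $G_{t(1+1/D)}$ and then apply Eq. (2). This gives

$$
(1+|u|^2/t)^2\,G_t(u)\le CD^2\,\Gamma(u+z)\qquad\text{for }|z|^2\le t/D.\tag{A2}
$$

Define $\mathcal P(X)=(\Gamma|\psi|^2)(\mathbf 0,X)$. Define $\mathcal Q(X)$ in the same way from the average of $|Y-\psi|^2$ over particle permutations. Both functions are symmetric in $X$.

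The periodized one-particle Gaussian is bounded by $P$. Therefore

$$
\int\mathcal P\,dX\le P,\qquad\int\mathcal Q\,dX\le P\beta^2,\qquad\int_{\mathcal C}\mathcal P\,dX\le PJ^{-d},\tag{A3}
$$

where $\mathcal C$ is the set on which two entries of $X$ share a cell of some grid.

Fix $X$ with $w_s>0$, and relabel its entries to match $y$. Then $|X-y|\le P/J$, and we take $J$ so large that this is at most $\sqrt{t/D}$. By Eq. (A2) and Cauchy–Schwarz, $\Phi$ and its first two derivatives are bounded by $P\sqrt{\mathcal P(X)}$ on the segment from $y$ to $X$.

Let $\Theta$ be the total error of the estimates of $\Phi(y)$ and $\nabla\Phi(y)$. If each $Y_l$ were replaced by $\psi((\mathbf 0,y)+u_l)$, both estimates would be unbiased. Equation (A2) bounds their variance and the effect of this replacement:

$$
\mathbb E\,\Theta^2\le P\big(\mathcal P(X)/M+\mathcal Q(X)\big).
$$

Put $e_s=\mathcal T_sd_s-\Phi$. For bosons, equal entries of $y$ have equal gradient blocks, by symmetry. Taylor's theorem then gives, for bosons and for fermions in distinct cells,

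$$
|e_s|\le P\big(\sqrt{\mathcal P}/J^2+\Theta\big),\qquad|\nabla e_s|\le P\big(\sqrt{\mathcal P}/J+\Theta\big).
$$

If two fermions share a cell, then $e_s=-\Phi$ and $\Phi(y)=0$. In that case $|e_s|\le P\sqrt{\mathcal P}/J$ and $|\nabla e_s|\le P\sqrt{\mathcal P}$.

Finally, $\tilde\Phi-\Phi=\sum_s\pi_se_s$. Using $|\nabla\pi_s|\le PJ$, Eq. (A3), and $d\ge2$, we obtain

$$
\mathbb E\,\|\tilde\Phi-\Phi\|_{H^1}^2\le P\left[J^{-2}+J^2\left(\beta^2+M^{-1}\right)\right].
$$

Choose $J$ polynomially large, and then choose $M$ and $1/\beta$ polynomially large. None of these choices depends on $S$. Some fixed choice of the samples brings Eq. (A1) within $\gamma/4$ of $\chi$ in $H^1$, and Lemma 4 supplies an EVE wavefunction within a further $\gamma/4$. ∎

## Appendix B: Sampling Details

We construct the circuit for $\Psi_gF_2$, where $F_2=\sum_{j=0}^mc_jB_Q^{j+1}F$. In this appendix, "polynomial" means polynomial in $N$, $W$ and $1/\varepsilon$.

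**Ideal procedure.** Start the Metropolis chain at $\mathbf R$ and run it for $m+1$ consecutive independent geometric periods. Let $\mathbf R_j$ be its position after period $j+1$. The variable $\sum_jc_jF(\mathbf R_j)$ has mean $F_2(\mathbf R)$ and modulus at most $A$.

Average $M'$ independent runs and multiply by $\Psi_g(\mathbf R)$. The integrated mean-square error is at most $A^2/M'$, so a polynomial $M'$ makes it smaller than $(\beta/40)^2$. The expected total number of steps is $M'(m+1)/\lambda\tau$, which is also polynomial.

**Circuit.** Let $Y_g$ and $Y_F$ be the given circuits. Without increasing their errors, we may assume that $Y_g\ge0$ and that the real and imaginary parts of $Y_F$ lie in $[-1,1]$. We run the same procedure with these circuits and couple it to the ideal one. The error is weighted by $\Psi_g^2$, so we may take $\mathbf R\sim\Psi_g^2$. The ideal chain is then stationary.

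The two chains can separate in three ways.

- *Acceptance tests.* Let $a_\Psi$ and $a_Y$ be the two acceptance probabilities, and let a prime denote the proposed point. Then
$$
\Psi_g^2\,|a_\Psi-a_Y|\le2|\Psi_g^2-Y_g^2|+|\Psi_g'^2-Y_g'^2| .
$$
A given test therefore differs with probability at most $3\|\Psi_g^2-Y_g^2\|_{L^1}\le9\beta'$.
- *Rounding.* Carry positions and random variates to $S+b$ digits. By translation invariance, each particle's current and proposed positions in the ideal chain are uniformly distributed. Rounding therefore changes a digit read by a circuit, or the outcome of a test, with total probability at most $2^{-b}$ times a polynomial.
- *Long runs.* Stop after a polynomial number of steps. By Markov's inequality, the probability of being cut off can be made smaller than any given inverse polynomial.

The computed average is always bounded by $CA$. A total separation probability $q$ thus adds at most $CA^2q$ to the squared error. Replacing $F$ by $Y_F$, and the prefactor $\Psi_g$ by $Y_g$, adds at most $CA^2\beta'^2$.

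A polynomially small $\beta'$ and a logarithmic $b$ bring the total error below $\beta/20$. The circuit has size $\mathrm{poly}(N,S,W,1/\varepsilon)$, and we finish by fixing its random bits.

## Appendix C: Comparison to Other Approaches

The backbone and bosonic readout are due to Dai and Soljačić [3], and Eq. (A1) is essentially their universality identity. They also anticipated that fermions would need only a new output head. Fermionic states of definite momentum are already available from plane-wave backflow [11], so the new content of $\Psi_{\rm F}$ is the guarantee in Theorem 1.

Fu [7] and Carleo and Rossi [8] prove completeness with very few determinants, and Ref. [8] leaves approximation rates in $N$ open. We use polynomially many determinants, but we fix the momentum and bound the whole network in terms of circuit size.

Haegeman *et al.* [9] prove that an isolated band with nonzero spectral weight is created by a momentum superposition of local operators. Their conclusion is stronger in locality than ours, and it rests on Lieb–Robinson bounds. Theorem 2 instead covers continuum particles, long-range singular interactions, gapless phases, and approximate ground states.

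Extracting excitations from a diffusion guided by the ground state is the idea behind correlation-function Monte Carlo [12], and shadow wavefunctions for rotons are closely related [13]. The diffusion limit of the Metropolis chain is classical [14], and Bravyi *et al.* build Markov chains from exact ground-state amplitudes [15]. Classical algorithms for guided spectral estimation [16,17] treat finite-dimensional Hamiltonians, with precision measured relative to the operator norm. In our setting that norm is infinite. Lemmas 2 and 3 give absolute precision, with errors controlled by the variational energy of $\Psi_g$.

Several proof tools are borrowed. Fixing random bits goes back to Adleman [18], and turning Monte Carlo samples into network weights is standard for Kolmogorov equations [19]. Diagonally shifted grids come from computational geometry [20], pooled encodings of sets come from Deep Sets [21], and Eq. (2) is the flat case of the Li–Yau inequality [22].
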